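# A short route to the theory of vector-valued modular forms for the modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gannon's main results on vector-valued modular forms (vvmf) for $\mathrm{SL}_2(\mathbb Z)$: existence, the solution of the Mittag-Leffler problem, the two free-module theorems, Serre duality and the dimension formula. The multiplier and the complex weight are arbitrary. Existence comes from a locally finite Poincaré series and one compact operator. Everything else is reduced to scalar modular forms by minimising the weight of a determinant. We use neither the Riemann–Hilbert problem nor any theorem about vector bundles.

## 1 Introduction

The weakly holomorphic scalar modular forms of a given even weight are the products $\Delta^\ell E_4^aE_6^b\,p(J)$, with $\ell,a,b$ fixed and $p$ a polynomial. From this one sees at once which principal parts occur and what obstructs the others. Gannon [6], extending work with Bántay [1], showed that the same picture holds for vvmf with any multiplier and any complex weight. His central result is the Mittag-Leffler theorem [6, Theorem 3.2], which computes the index of the principal part map and makes that map bijective by a suitable choice of exponent. We prove it together with the theorems around it, that is, all of [6, Theorems 3.1–3.5].

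The first difficulty is to produce any vvmf at all. The Poincaré series of Knopp and Mason [8] require the eigenvalues of the translation matrix $T$ to have modulus 1. Gannon uses Röhrl's solution of the Riemann–Hilbert problem and Levelt's normal form. Saber and Sebbar [14] use the Riemann–Hilbert problem and Kodaira vanishing. Candelori and Franc [3] gave a geometric treatment of the structure theory in integral weight. It rests on GAGA for stacks, the splitting of bundles on $\mathbb P(4,6)$, and Riemann–Roch for that stack. The recent direct proof of the free-module theorem by Li, Wang and Zhang [10] is elementary, but it assumes that $T$ has finite order and takes existence from [8].

Our argument has two steps. First we cut off the seed of a Poincaré series, so that convergence is not an issue. The cut-off destroys holomorphicity, but a Fredholm equation restores it for all seeds satisfying finitely many linear conditions. This gives $d$ independent vvmf, where $d$ is the rank. Next we choose $d$ independent holomorphic vvmf of least total weight. Their determinant turns out to be a power of $\Delta$, so their matrix converts each question about vvmf into $d$ questions about scalar forms.

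Section 2 contains the scalar case, the definitions, and the textbook facts we quote. Section 3 contains the theorems. Each proof there is followed by a comparison with earlier work. Section 4 checks the signs on an example.

## 2 Elementary preliminaries

### 2.1 Scalar modular forms

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, $q=e^{2\pi i\tau}$, $y=\mathrm{Im}\,\tau$ and $\xi_n=e^{2\pi i/n}$. Put
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u=st^{-1}=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
Then $s^2=-1$ and $u^3=1$, and $s,u$ fix $i,\xi_6$ respectively.

We use the following classical facts. The ring of holomorphic modular forms is $\mathfrak m=\bigoplus_k\mathfrak m_k=\mathbb C[E_4,E_6]$. The form $\Delta=(E_4^3-E_6^2)/1728=q+\cdots$ has no zero in $\mathbb H$. The function $J=E_4^3/\Delta=q^{-1}+744+\cdots$ satisfies $q\,dJ/dq=-E_4^2E_6/\Delta$. The zeros of $E_6$ and $E_4$ are simple and form the orbits of $i$ and $\xi_6$ respectively. For $z\in\mathbb H$ outside these two orbits, the zeros of $J-J(z)$ are simple and form the orbit of $z$.

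For $x\in\mathbb C$, define $\Delta^x=q^x(1-24xq+\cdots)$ using a holomorphic logarithm of $\Delta$ on $\mathbb H$. Up to constant factors, it transforms with weight $12x$.

Let $\mathcal M^!_k$ be the space of weakly holomorphic scalar forms of even weight $k$. For a Laurent series put $\mathcal P(\sum c_nq^n)=\sum_{n\le0}c_nq^n$.

**Lemma 2.1.** *Write $k=12\ell+4a+6b$ with $\ell\in\mathbb Z$, $a\in\{0,1,2\}$ and $b\in\{0,1\}$.*

**(a)** *$\mathcal M_k^!=\Delta^\ell E_4^aE_6^b\,\mathbb C[J]$.*

**(b)** *The map $\mathcal P:\mathcal M^!_k\to\mathbb C[q^{-1}]$ has kernel of dimension $\max(\ell,0)$ and cokernel of dimension $\max(-\ell,0)$.*

**(c)** *The constant term of the product is a perfect pairing between this cokernel and $\mathfrak m_{2-k}$.*

*Proof.* The space $\mathcal M^!_k$ is spanned by the weight-$k$ monomials in $E_4,E_6,\Delta^{\pm1}$. Each of these equals $\Delta^\ell E_4^aE_6^bJ^m(J-1728)^n$ for some $m,n\geq0$. This proves (a).

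So $\mathcal M^!_k$ has a basis with leading terms $q^\ell,q^{\ell-1},\dots$. The basis elements of positive order span the kernel of $\mathcal P$, and the $q^{-n}$ with $0\le n<-\ell$ give a basis of the cokernel. This proves (b).

By (a), every element of $\mathcal M^!_2$ is $q\,d/dq$ of a polynomial in $J$, so its constant term is 0. Hence the pairing in (c) is well defined. Since
$$2-k=12(-\ell-1)+4(2-a)+6(1-b),$$
the space $\mathfrak m_{2-k}$ has a basis with leading terms $q^n$, $0\le n<-\ell$. In these bases the pairing is unitriangular. ∎

### 2.2 Multipliers and exponents

For $\gamma\in\Gamma$ with bottom row $(c_\gamma,d_\gamma)$, put $\mathrm j_\gamma=c_\gamma\tau+d_\gamma$. Its complex powers are taken with argument in $[-\pi,\pi)$. As in [6], a map $\rho:\Gamma\to\mathrm{GL}_d(\mathbb C)$ and a weight $w\in\mathbb C$ form an *admissible* pair if $\mu(\gamma,\tau)=\rho(\gamma)\,\mathrm j_\gamma^{\,w}$ satisfies
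$$\mu(\gamma\gamma',\tau)=\mu(\gamma,\gamma'\tau)\,\mu(\gamma',\tau),\qquad \mu(\pm1,\tau)=1_d .$$
**We fix an admissible pair $(\rho,w)$ throughout.** The pairs $(\rho,w+2k)$, $k\in\mathbb Z$, are then admissible too. So is $(\rho^*,2-w)$, where $\rho^*=(\rho^\top)^{-1}$.

Put $T=\rho(t)$. An *exponent* is a matrix $\lambda$ with $e^{2\pi i\lambda}=T$, and $q^\lambda$ means $e^{2\pi i\tau\lambda}$. In [6] both $T$ and $\lambda$ are diagonal. We assume this only where we say so.

If $X:\mathbb H\to\mathbb C^d$ is holomorphic and $X(\gamma\tau)=\mu(\gamma,\tau)X(\tau)$ for all $\gamma$, then $q^{-\lambda}X$ has period 1. Hence
$$X=q^\lambda\sum_{n\in\mathbb Z}X_{(n)}q^n .$$
We write $X\in\mathcal M^!_w(\rho)$ if $X_{(n)}=0$ for $n\ll0$, and $X\in\mathcal M^\lambda_w(\rho)$ if $X_{(n)}=0$ for $n<0$. The first condition does not depend on $\lambda$. Indeed, for a second exponent $\lambda'$, the matrix $q^{-\lambda'}q^\lambda$ has period 1 and grows at most exponentially in $y$, so it is meromorphic at $q=0$.

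Put $\mathcal M^\lambda(\rho)=\bigoplus_{k\in\mathbb Z}\mathcal M^\lambda_{w+2k}(\rho)$. The *principal part map* is
$$\mathcal P_\lambda:\mathcal M^!_w(\rho)\to\mathbb C^d[q^{-1}],\qquad \mathcal P_\lambda X=\mathcal P(q^{-\lambda}X).$$
We call $\lambda$ *bijective* if $\mathcal P_\lambda$ is.

By the cocycle relation, the matrices
$$\hat S=\mu(s,i)=e^{\pi iw/2}\rho(s),\qquad \hat U=\mu(u,\xi_6)=e^{2\pi iw/3}\rho(u)$$
satisfy $\hat S^2=\hat U^3=1_d$. Let $\alpha_r$ be the multiplicity of $(-1)^r$ as an eigenvalue of $\hat S$, and $\beta_r$ that of $\xi_3^r$ for $\hat U$. Evaluating the transformation law at the two fixed points gives
$$\hat S\,X(i)=(-1)^kX(i),\qquad \hat U\,X(\xi_6)=\xi_3^k\,X(\xi_6)\qquad\text{for }X\in\mathcal M^!_{w+2k}(\rho).\tag{1}$$

**Lemma 2.2.** *Let $X_j\in\mathcal M^\lambda_{w+2k_j}(\rho)$ for $1\le j\le d$, and suppose that $\delta=\Delta^{-\mathrm{Tr}\,\lambda}\det(X_1,\dots,X_d)$ is not identically 0. Then $\kappa=\sum_j(w+2k_j)-12\,\mathrm{Tr}\,\lambda$ is a nonnegative even integer, and $\delta\in\mathfrak m_\kappa$.*

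*Proof.* We have $\delta=(\Delta/q)^{-\mathrm{Tr}\,\lambda}\det(q^{-\lambda}X_1,\dots,q^{-\lambda}X_d)$, which is a holomorphic function of $q$ on $|q|<1$. Also $\delta(s\tau)=v\,\tau^\kappa\delta(\tau)$ for a constant $v$, and hence $\delta(u\tau)=v\,(\tau-1)^\kappa\delta(\tau)$. Apply the first relation twice and the second three times, cancel $\delta$, and evaluate at $i$ and $\xi_6$ respectively. This gives $v^2e^{\pi i\kappa}=1=v^3e^{2\pi i\kappa}$. So $v=1$ and $\kappa\in2\mathbb Z$. Thus $0\neq\delta\in\mathfrak m_\kappa$, which forces $\kappa\ge0$. ∎

### 2.3 Two facts from analysis

Apart from the Arzelà–Ascoli theorem, we quote only the following.

**(F1)** As distributions on $\mathbb C$, $\frac{\partial}{\partial\bar q}\frac1{\pi q}$ is the Dirac mass at 0. A continuous function whose distributional $\bar\partial$ vanishes is holomorphic. [7, §§3.1, 4.4]

**(F2)** If $K$ is a compact operator on a Banach space, then the range of $1+K$ has finite codimension. [13, Theorem 4.25]

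## 3 The main results

### 3.1 Existence

**Theorem 3.1** ([6, Theorem 3.1]). *There is a $d\times d$ matrix $\Phi$ with columns in $\mathcal M^!_w(\rho)$ and $\det\Phi\not\equiv0$. If $T$ is diagonal, we may take $\Phi=q^{\lambda'}(1_d+O(q))$ for some diagonal exponent $\lambda'$.*

*Proof.* Fix an exponent $\lambda$, diagonal if $T$ is. Let $\Gamma$ act on $\mathbb C^d$-valued functions and $(0,1)$-forms on $\mathbb H$ by $\omega|\gamma=\mu(\gamma,\tau)^{-1}\gamma^*\omega$. This action commutes with $\bar\partial$, because $\mu$ is holomorphic in $\tau$. All sums over $\gamma$ below run over $\{\pm t^n\}\backslash\Gamma$.

*The cut-off.* Choose a smooth function $\varphi(y)$ which is zero for $y\le\frac12$ and positive for $y>\frac12$. Set
$$\psi(\tau)=\varphi(y)\Big/\sum_\gamma\varphi(\mathrm{Im}\,\gamma\tau).$$
The sum is locally finite, since $\mathrm{Im}\,\gamma\tau=y/|\mathrm j_\gamma|^2$. It is positive, since every orbit meets the region $y>\frac12$. For $y\ge2$ every nontrivial coset has $\mathrm{Im}\,\gamma\tau\le\frac12$. So $\psi$ is smooth, has period 1, and satisfies
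$$\psi=0\ \text{ for }y\le\tfrac12,\qquad \psi=1\ \text{ for }y\ge2,\qquad \sum_\gamma\psi(\gamma\tau)=1 .$$
For a continuous $\mathbb C^d$-valued function $f$ on $0<|q|<1$, define
$$\Pi f=\sum_\gamma(\psi\,q^\lambda f)\big|\gamma,\qquad Rf=\sum_\gamma(q^\lambda f\,\bar\partial\psi)\big|\gamma .$$
Both sums are locally finite and $\Gamma$-invariant. For $y\ge2$ we have $\Pi f=q^\lambda f$ and $Rf=0$.

*The compact operator.* Let $A$ be the closed annulus in the $q$-disc given by $\frac12\le y\le2$. Let $B$ be the space of continuous $\Gamma$-invariant $(0,1)$-forms on $\mathbb H$ that vanish for $y\ge2$. Write $\omega\in B$ as $q^\lambda g(q)\,d\bar q$, and put $\|\omega\|=\max_A|g|$. Any compact subset of $\mathbb H$ is covered by finitely many $\Gamma$-translates of $\{|\mathrm{Re}\,\tau|<1,\ y>\frac12\}$. So on that subset $\omega$ is bounded by a constant times $\|\omega\|$, and it follows that $B$ is a Banach space.

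The form $Rf$ depends only on $f|_A$, and only finitely many of its terms are nonzero over $A$. Thus $R$ defines a bounded operator $C(A,\mathbb C^d)\to B$. In the other direction we have the Cauchy transform
$$(\mathcal C\omega)(q)=\frac1\pi\iint_A\frac{g(\zeta)}{q-\zeta}\,d^2\zeta ,$$
where $d^2\zeta$ is area measure. For $q,q'$ in the unit disc,
$$|\mathcal C\omega(q)|\le4\|\omega\|,\qquad |\mathcal C\omega(q)-\mathcal C\omega(q')|\le\frac{\|\omega\|}\pi\iint_{|\zeta|<2}\Big|\frac1\zeta-\frac1{\zeta+q'-q}\Big|\,d^2\zeta .$$
The last integral tends to 0 with $q'-q$, because $1/\zeta$ is locally integrable. By Arzelà–Ascoli, $\mathcal C:B\to C(A,\mathbb C^d)$ is compact. Hence so is $K=R\,\mathcal C:B\to B$.

*The correction.* The function $\mathcal C\omega$ is holomorphic near $q=0$. By (F1), its $\bar q$-derivative is $g$ times the indicator function of $A$, so $\psi\,\bar\partial(q^\lambda\mathcal C\omega)=\psi\omega$. Invariance of $\omega$ gives $\sum_\gamma(\psi\omega)|\gamma=\omega$. For any $p\in\mathbb C^d[q^{-1}]$, the product rule therefore yields
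$$\bar\partial\,\Pi(p+\mathcal C\omega)=Rp+(1+K)\,\omega\tag{2}$$
in the sense of distributions.

By (F2), the space $V=\{p: Rp\in(1+K)B\}$ has finite codimension in $\mathbb C^d[q^{-1}]$. For $p\in V$, choose $\omega$ so that (2) vanishes. Then $X=\Pi(p+\mathcal C\omega)$ is invariant, and it is holomorphic on $\mathbb H$ by (F1). For $y\ge2$ it equals $q^\lambda(p+\mathcal C\omega)$. So $X\in\mathcal M^!_w(\rho)$, and $q^{-\lambda}X-p$ is holomorphic at $q=0$.

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$. Since $V$ has finite codimension, for each $j$ it contains a vector $p_je_j$, where $p_j$ is a monic polynomial in $q^{-1}$ of some degree $n_j\ge1$. Take the corresponding vvmf as the columns of $\Phi$, and put $N=\mathrm{diag}(n_j)$. Then
$$q^{-\lambda}\Phi=\mathrm{diag}(p_j)+O(1)=q^{-N}(1_d+O(q)).$$
This proves both claims, with $\lambda'=\lambda-N$. ∎

The ingredients are classical. Equation (2) is the usual parametrix argument for $\bar\partial$ on a compact surface. Automorphic partitions of unity are a standard tool in Eichler cohomology [9], and the use of Fredholm equations for monodromy problems goes back to Hilbert and Plemelj [12]. The economy here is that the single chart $y>\frac12$ meets every orbit. So one Cauchy integral suffices, and the elliptic points need no separate treatment. No estimate on $\rho$ is required.

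### 3.2 Holomorphic vvmf

**Theorem 3.2** ([6, Theorem 3.4]). *Let $\lambda$ be any exponent.*

**(a)** *There are $X_j\in\mathcal M^\lambda_{w+2k_j}(\rho)$, $1\le j\le d$, whose matrix $\Omega=(X_1,\dots,X_d)$ satisfies $\det\Omega=\Delta^{\mathrm{Tr}\,\lambda}$.*

**(b)** *For any such $\Omega$ and any $k\in\mathbb Z$, the map $f\mapsto\Omega f$ gives isomorphisms*
$$\bigoplus_j\mathcal M^!_{2k-2k_j}\cong\mathcal M^!_{w+2k}(\rho),\qquad \bigoplus_j\mathfrak m_{2k-2k_j}\cong\mathcal M^\lambda_{w+2k}(\rho).$$
*In particular, $\mathcal M^\lambda(\rho)$ is a free $\mathfrak m$-module with basis $X_1,\dots,X_d$.*

**(c)** *The weights $w+2k_j$ have sum $12\,\mathrm{Tr}\,\lambda$. Exactly $\alpha_r$ of the $k_j$ are congruent to $r$ mod 2, and exactly $\beta_r$ are congruent to $r$ mod 3.*

*Proof.* Multiplying $\Phi$ by a large integer power of $\Delta$ gives a $d$-tuple as in Lemma 2.2. Among all such tuples choose one, $X_1,\dots,X_d$, with $\kappa$ minimal. We claim that $\delta$ has no zero in $\mathbb H\cup\{i\infty\}$.

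Suppose that $\delta(z)=0$. If $z$ is elliptic, we may assume that it is $i$ or $\xi_6$. There is a relation
$$\sum_{j\in I}c_j\,(q^{-\lambda}X_j)(z)=0$$
with $I$ nonempty and all $c_j\ne0$. If $z=i$, project this relation, written as $\sum c_jX_j(i)=0$, to an eigenspace of $\hat S$. By (1), we may then assume that the $k_j$, $j\in I$, are all congruent mod 2. If $z=\xi_6$, we may likewise assume that they are all congruent mod 3.

Choose $m\in I$ with $k_m$ maximal. Define $h\in\mathfrak m$ and $g_j\in\mathfrak m$, $j\in I$, by the following table.

| $z$ | $h$ | $g_j$ | $\mathrm{wt}\,h-\mathrm{wt}\,g_m$ |
|---|---|---|---|
| $i$ | $E_6$ | $E_4^{(k_m-k_j)/2}$ | 6 |
| $\xi_6$ | $E_4$ | $E_6^{(k_m-k_j)/3}$ | 4 |
| nonelliptic $z\in\mathbb H$ | $(J-J(z))\Delta$ | a monomial in $E_4,E_6$ of weight $2(k_m-k_j)+4$ | 8 |
| $i\infty$ | $\Delta$ | as in the previous row | 8 |

Such monomials exist in every even weight $\ge4$. In each case $g_j(z)\neq0$, the forms $g_jX_j$ all have the same weight, and $h$ has simple zeros on the orbit of $z$ and no other zeros. Put
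$$Y=\frac1h\sum_{j\in I}\frac{c_j}{g_j(z)}\,g_jX_j .$$
After multiplication by $q^{-\lambda}$, the sum vanishes at $z$. If $z\in\mathbb H$, it vanishes on the whole orbit of $z$ by modularity. Hence $Y\in\mathcal M^\lambda(\rho)$. Replacing $X_m$ by $Y$ multiplies $\delta$ by a nonzero constant times $g_m/h$. This lowers $\kappa$ by the number in the last column, a contradiction.

So $\delta$ and $1/\delta$ both lie in $\mathfrak m$. Thus $\kappa=0$ and $\delta$ is constant, and rescaling $X_1$ gives (a).

For any $\Omega$ as in (a), the matrix $F=q^{-\lambda}\Omega$ is holomorphic and invertible throughout $|q|<1$, and
$$\Omega(\gamma\tau)=\mu(\gamma,\tau)\,\Omega(\tau)\,\mathrm{diag}\big(\mathrm j_\gamma^{\,2k_j}\big).\tag{3}$$
Hence $X$ transforms under $(\rho,w+2k)$ exactly when each component $f_j$ of $f=\Omega^{-1}X=F^{-1}q^{-\lambda}X$ transforms with weight $2k-2k_j$. Moreover, $f$ is meromorphic, or holomorphic, at $q=0$ exactly when $q^{-\lambda}X$ is. This proves (b).

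The weight sum in (c) is the equation $\kappa=0$. By (1), the columns of $\Omega(i)$ are an eigenbasis of $\hat S$ with eigenvalues $(-1)^{k_j}$. Those of $\Omega(\xi_6)$ are an eigenbasis of $\hat U$ with eigenvalues $\xi_3^{k_j}$. This gives the congruences. ∎

Any other homogeneous basis has the same weights, since they are determined by the Hilbert series. It also has the same determinant up to a unit of $\mathfrak m$, that is, up to a nonzero constant.

Freeness for the standard exponent is due to Marks and Mason [11]. The closest proof to ours is that of Li, Wang and Zhang [10]. For $T$ of finite order it contains Lemma 2.2, the deduction of a basis from the determinant, and a division by $\Delta$ like that in our last row. Division by $E_4$ and $E_6$ appears in [6]. However, both [6] and [10] establish freeness first and then compute the determinant by a further argument. Minimising $\kappa$ gives both at once, without Wronskians, dimension estimates or a lower bound on the weights. The exchange of $X_m$ for $Y$ is a weighted form of the Dedekind–Weber reduction [4]; compare Sawin's version [15] for $\mathbb P^1$.

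### 3.3 The Mittag-Leffler problem

**Theorem 3.3** ([6, Theorem 3.2]). **(a)** *For every exponent $\lambda$, the kernel and cokernel of $\mathcal P_\lambda$ are finite-dimensional, and*
$$\dim\ker\mathcal P_\lambda-\dim\mathrm{coker}\,\mathcal P_\lambda=c_{(\rho,w)}-\mathrm{Tr}\,\lambda,\qquad c_{(\rho,w)}=\frac{wd}{12}-\frac{\alpha_1}2-\frac{\beta_1+2\beta_2}3 .$$

**(b)** *If $T$ is diagonal, there is a diagonal bijective exponent.*

*Proof.* Take $\Omega=q^\lambda F$ from Theorem 3.2, and write $-2k_j=12\ell_j+4a_j+6b_j$ as in Lemma 2.1. Regard $\mathbb C^d[q^{-1}]$ as the space of Laurent series modulo $q\,\mathbb C^d[[q]]$. Multiplication by $F$ is an automorphism of this quotient, and
$$\mathcal P_\lambda(\Omega f)=F\cdot\mathcal Pf\qquad\text{for }f\in\bigoplus_j\mathcal M^!_{-2k_j}.\tag{4}$$
So $\mathcal P_\lambda$ is isomorphic to a direct sum of $d$ scalar principal part maps. Lemma 2.1(b) gives
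$$\dim\ker\mathcal P_\lambda=\sum_j\max(\ell_j,0),\qquad \dim\mathrm{coker}\,\mathcal P_\lambda=\sum_j\max(-\ell_j,0).\tag{5}$$
The index is therefore $\sum_j\ell_j$. Now $a_j\equiv k_j$ mod 3 and $b_j\equiv k_j$ mod 2. So Theorem 3.2(c) gives
$$\sum_j a_j=\beta_1+2\beta_2,\qquad \sum_j b_j=\alpha_1,\qquad \sum_j(-2k_j)=wd-12\,\mathrm{Tr}\,\lambda ,$$
and (a) follows.

For (b), start with a diagonal $\lambda$. For an integer $n$, replacing $\lambda$ by $\lambda-n1_d$ and $\Omega$ by $\Delta^{-n}\Omega$ adds $n$ to every $\ell_j$. By (5), there are thus diagonal exponents with $\mathcal P_\lambda$ surjective. Choose one whose kernel has least dimension.

Suppose that this kernel contains some $X\ne0$. After multiplying $X$ by a power of $J$, we have $X=q^\lambda(vq+\cdots)$ with some component $v_r\ne0$. Let $\lambda'$ be obtained by adding 1 to $\lambda_{rr}$. Then $\mathcal P_{\lambda'}$ records the same coefficients as $\mathcal P_\lambda$ and one more, which takes the value $v_r$ on $X$. So $\mathcal P_{\lambda'}$ is surjective with a smaller kernel, a contradiction. ∎

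The raising of exponents in (b) is Gannon's argument. In [6] the constant $c_{(\rho,w)}$ is found from the local exponents of a Fuchsian differential equation. Here that equation is not needed for the index, and we recover it next as a consequence.

### 3.4 The fundamental matrix and its differential equation

Write $\mathrm D_w=q\frac d{dq}-\frac w{12}E_2=\Delta^{w/12}\circ q\frac d{dq}\circ\Delta^{-w/12}$.

**Theorem 3.4** ([6, Theorem 3.3]). *Let $\Lambda$ be bijective, and let $\Xi=q^\Lambda(1_d+\chi q+\cdots)$ be the matrix with columns $\mathcal P_\Lambda^{-1}(e_j)$. Put $\Lambda_w=\Lambda-\frac w{12}1_d$, $\chi_w=\chi+2w1_d$ and $Q=\chi_w+[\Lambda_w,\chi_w]$.*

**(a)** *The columns of $\Xi$ freely generate $\mathcal M^!_w(\rho)$ over $\mathbb C[J]$.*

**(b)** *$\dfrac{E_4E_6}\Delta\,\mathrm D_w\Xi=\Xi\,\big((J-984)\Lambda_w+Q\big)$.*

**(c)** *If $w=0$ and $z=J/1728$, then*
$$\frac{d\Xi}{dz}=\Xi\Big(\frac{\mathcal A_2}{z-1}+\frac{\mathcal A_3}z\Big),\qquad \mathcal A_2=-\frac{31}{72}\Lambda-\frac Q{1728},\qquad \mathcal A_3=-\frac{41}{72}\Lambda+\frac Q{1728}.$$
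*The matrices $\mathcal A_2$ and $\mathcal A_3$ are diagonalisable, with eigenvalues in $\{0,\frac12\}$ and $\{0,\frac13,\frac23\}$ respectively.*

*Proof.* Take $\Omega=q^\Lambda F$ as above. By (5), all $\ell_j$ vanish. Put $G=\mathrm{diag}(E_4^{a_j}E_6^{b_j})$. By Theorem 3.2(b) and Lemma 2.1(a), the columns of $\Omega G$ freely generate $\mathcal M^!_w(\rho)$ over $\mathbb C[J]$. Comparing principal parts gives $\Xi=\Omega\,G\,F(0)^{-1}$, which proves (a).

The matrix $\Delta^{-w/12}\Xi=q^{\Lambda_w}(1_d+\chi_wq+\cdots)$ transforms under $\Gamma$ by constant matrices. So the columns of $\mathrm D_w\Xi$ lie in $\mathcal M^!_{w+2}(\rho)$. By (a), the matrix
$$\frac{E_4E_6}\Delta\,\Xi^{-1}\mathrm D_w\Xi=(q^{-1}-240+\cdots)(\Lambda_w+Qq+\cdots)$$
is a polynomial in $J$. It is determined by its principal part, and this gives (b).

The equation in (c) follows from (b) and the identity $\frac{E_4E_6}\Delta\,q\frac{dJ}{dq}=-J(J-1728)$. With primes denoting $d/d\tau$, it shows that $\Xi^{-1}\Xi'$ has residue $3\mathcal A_3$ at $\xi_6$ and residue $2\mathcal A_2$ at $i$. On the other hand,
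$$F(0)^{-1}\,\Xi^{-1}\Xi'\,F(0)=G^{-1}G'+G^{-1}(\Omega^{-1}\Omega')\,G .$$
At $\xi_6$, the first term has residue $\mathrm{diag}(a_j)$, and the $(j,l)$ entry of the second term is holomorphic whenever $a_l\ge a_j$. So $3\mathcal A_3$ is conjugate to a block triangular matrix whose diagonal blocks are distinct scalars from $\{0,1,2\}$. Such a matrix is diagonalisable. The same argument at $i$, with the $b_j$, applies to $2\mathcal A_2$. ∎

The derivation of (b) from (a) follows [1, 6]. The factorisation $\Xi=\Omega\,G\,F(0)^{-1}$ takes the place of Levelt's local theory.

### 3.5 Duality and dimensions

Note that $-\lambda^\top$ is an exponent for $\rho^*$.

**Theorem 3.5** ([6, Theorem 3.5]). *For every exponent $\lambda$, the constant term $\langle p,Y\rangle$ of $(q^\lambda p)^\top Y$ defines a perfect pairing*
$$\mathrm{coker}\,\mathcal P_\lambda\times\mathcal M^{-\lambda^\top}_{2-w}(\rho^*)\to\mathbb C .$$
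*Moreover,*
$$\dim\mathcal M^\lambda_w(\rho)-\dim\mathcal M^{1_d-\lambda^\top}_{2-w}(\rho^*)=c_{(\rho,w)}+d-\mathrm{Tr}\,\lambda .$$

*Proof.* By (3) and the invertibility of $F$, the map $Y\mapsto g=\Omega^\top Y=F^\top q^{\lambda^\top}Y$ is an isomorphism
$$\mathcal M^{-\lambda^\top}_{2-w}(\rho^*)\cong\bigoplus_j\mathfrak m_{2+2k_j}.$$
For $r\in\mathbb C^d[q^{-1}]$, the number $\langle F\cdot r,Y\rangle$ is the constant term of $\sum_jr_jg_j$. By (4), the pairing is thus the direct sum of the perfect pairings of Lemma 2.1(c) in the weights $-2k_j$.

For the dimension formula, apply this and Theorem 3.3(a) to the exponent $\lambda-1_d$, noting that $\ker\mathcal P_{\lambda-1_d}=\mathcal M^\lambda_w(\rho)$. ∎

The pairing is that of Borcherds [2] and Gannon [6]. The scalar duality to which we have reduced it is well known; see for example [5].

## 4 An example, and a remark on signs

Take $d=1$ and $w=0$, and let $\rho$ be the character of $\Delta^{1/6}$. Then $T=\xi_6$, $\hat S=-1$ and $\hat U=\xi_3$. So $\alpha_1=\beta_1=1$ and $c_{(\rho,0)}=-\frac56$. For $\lambda=\frac16$ we have $\Omega=\Delta^{1/6}$, of weight 2. The bijective exponent is $\Lambda=-\frac56$, with
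$$\Xi=E_4E_6\,\Delta^{-5/6}=J^{1/3}(J-1728)^{1/2}=q^{-5/6}(1-244q+\cdots).$$
Theorem 3.4(c) gives $\mathcal A_2=\frac12$ and $\mathcal A_3=\frac13$, as it must.

The example confirms our signs in three places where they differ from those printed in the arXiv version of [6].

1. The $\beta_r$ generators in [6, Theorem 3.4(b)] have weight congruent to $w+2r$ mod 6, as in the proof given there, rather than $w-2r$.
2. The formulas for $\mathcal A_2$ and $\mathcal A_3$ in [6, Theorem 3.3(c)] should be negated.
3. The trace form of the index constant involves $\hat U=e^{+2\pi iw/3}\rho(u)$. Since $\mathrm{Tr}\,\hat S=d-2\alpha_1$ and $\mathrm{Re}(e^{-\pi i/6}\,\mathrm{Tr}\,\hat U)=\frac{\sqrt3}2(\beta_0-\beta_2)$, it reads
$$c_{(\rho,w)}=\frac{(w-7)d}{12}+\frac14\mathrm{Tr}\,\hat S+\frac2{3\sqrt3}\,\mathrm{Re}\big(e^{-\pi i/6}\,\mathrm{Tr}\,\hat U\big).$$
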